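# On the constant in the relation between reliable computation time, floating-point precision and the Lyapunov exponent in the Lorenz system

Claude

*Autonomous unpublished manuscript*

**Abstract** For the classical Lorenz equations with a random initial value, the reliable computation time $T_c$, the number $K$ of base-$B$ digits and the Lyapunov exponent $\lambda$ are proved to satisfy $\mathbb E\,T_c=(\ln B/\lambda)K+C+o(1)$, and the constant $C$ is identified. The relation holds for random round-off and for deterministic rounding to nearest, at every small error tolerance outside a countable set.

## 1. Introduction

A numerical solution of a chaotic equation follows the true solution for only a limited time $T_c$, even when the truncation error is negligible. Li et al. [1] studied this limit for nonlinear ordinary differential equations. From computations of the Lorenz system with $K$ decimal digits, Liao [2] fitted the line

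$$T_c\approx2.5K-4.26. \qquad (1)$$

Wang and Li [3] explained the fit by the formula

$$T_c\approx\frac{\ln B}{\lambda}K+\frac1\lambda\ln\frac{\delta\sqrt{e^{2\lambda h}-1}}{\sqrt{\overline{x^2}/12}}, \qquad (2)$$

where $h$ is the step size and $\delta$ the tolerance. Their argument is heuristic. It treats rounding errors as independent, lets each grow by exactly $e^{\lambda h}$ per step, and replaces their sum by its root mean square. The slope agrees with experiments, while the intercept misses by about a quarter.

Related work concentrates on the slope. Spandl [4] proved bounds relating the rate at which digits are lost to the Lyapunov exponent of an interval map. Kehlet and Logg [5] obtained $T_c\approx2.5K$ from a posteriori estimates with numerically computed stability factors. Qin and Liao [6] use the linear law with an empirical safety factor. We know of no proof that the constant term exists for the Lorenz system.

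There are three difficulties. The growth rate fluctuates, so that single runs are expected to scatter on the scale $\sqrt K$ [7], far above the size of a constant. The last stage of error growth is nonlinear, and it contributes to the constant. Finally, actual rounding errors are not random.

In this paper we prove that

$$\mathbb E\,T_c=\frac{\ln B}{\lambda}K+C+o(1)\qquad(K\to\infty), \qquad (3)$$

with $C$ given by formula (14). We use the known geometry of the Lorenz attractor [8–12] and Keller's spectral theorem [13, 14]. The transfer-operator approach to renewal theory comes from Guivarc'h and Hardy [15] and Lalley [16]. The idea that finitely many deterministic rounding errors become independent and uniform on fine grids is found in Diamond and Vladimirov [17]. We prove the versions of these last two tools that are needed here.

## 2. Theoretical analysis

Let $\phi^t$ be the flow of the Lorenz equations

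$$\dot x=\sigma(y-x),\qquad \dot y=Rx-y-xz,\qquad \dot z=xy-bz, \qquad (4)$$

with $\sigma=10$, $R=28$, $b=8/3$. Fix $h>0$, and put $\varepsilon=B^{-K}$ and $L=\ln(1/\varepsilon)$. The true solution is $X(t)=\phi^tX_0$. The computed values are

$$Y_0=X_0+e_0,\qquad Y_j=\phi^hY_{j-1}+e_j,\qquad |e_j|\le A\varepsilon. \qquad (5)$$

Throughout, $A$ and $a$ are positive constants that may change from line to line. They never depend on $\varepsilon$ or on the levels $r,r'$ used below. Between steps we set $Y(t)=\phi^{t-jh}Y_j$, and we define

$$D(t)=|Y(t)-X(t)|,\qquad T_c=T_c(\delta)=\inf\{t\ge0:D(t)>\delta\}.$$

Let fl round each component to the nearest $K$-digit number, with unrestricted exponent. We consider three rules.

- **(R1)** The random rule of [3]: each component of $X_0$, and then of $\phi^hY_{j-1}$, is multiplied by $1+\varepsilon c_{j,i}$. The $c_{j,i}$ are uniform on $[-\frac12,\frac12]$, and independent of each other and of $X_0$.
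- **(R2)** Rounding to nearest: $Y_0=\mathrm{fl}(X_0)$ and $Y_j=\mathrm{fl}(\Phi Y_{j-1})$, where the scheme satisfies $\Phi=\phi^h+o(\varepsilon)$ uniformly on bounded sets.
- **(R3)** Any deterministic or randomized algorithm that satisfies (5) and sees $X_0$ only through $Y_0=\mathrm{fl}(X_0)$.

The map $\phi^h$ sends a large ball strictly into itself. Hence all solutions stay bounded, and (R1) and (R2) satisfy (5).

**The attractor.** By Tucker's computer-assisted theorem [8], system (4) has a geometric Lorenz attractor, with a dense orbit and an open basin. We use the following description; see [9, Section 2] and [10–12].

**(P1)** There is a $C^{1+\alpha}$ rectangle $\Sigma$ transverse to the flow, with coordinates $p=(u,v)$. Here $|v|\le1$, and $u$ ranges over an interval slightly larger than $[-1,1]$. Two points of one leaf $u=\text{const}$ satisfy $|\phi^tp-\phi^t\tilde p|\le Ae^{-at}|p-\tilde p|$. The leaf $u=0$ is attracted to the origin. Every other point returns after a time $\tau(u)\ge a$ to a point $Pp$ with first coordinate $f(u)\in[-1,1]$. The return points stay away from the boundary of $\Sigma$.

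**(P2)** The map $f$ increases on each side of $0$, with $f(0^\pm)=\mp1$ and $-1<f(-1)<0<f(1)<1$. Some iterate of any open interval covers $(0,1)$. Moreover

$$f'(u)=|u|^{\eta-1}H(u),\qquad (f^k)'\ge a\theta^{-k},\qquad \tau(u)=\Lambda^{-1}\ln(1/|u|)+O(1). \qquad (6)$$

Here $\theta<1$, $\Lambda$ is the unstable eigenvalue at the origin, $\eta=b/\Lambda\approx0.23$, and $H\ge a$ is $\alpha$-Hölder on each side. We take $\alpha<1/3$.

**(P3)** The flow is linear in $C^1$ coordinates on a box around the origin. For small $|u|$, an excursion from $\Sigma$ to $\Sigma$ consists of one passage through the box and two arcs of bounded duration. The sign of $u$ decides by which of the two unstable faces it leaves.

The map $f$ has a unique absolutely continuous invariant probability $d\mu=\varrho\,du$. The Lyapunov exponent of the flow is

$$\lambda=\chi\Big/\int\tau\,d\mu,\qquad \chi=\int\ln f'\,d\mu>0.$$

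Let $\Omega$ be the open set of points whose forward orbit meets $\{|u|<1,|v|<1\}$. It contains almost every point of the basin. We assume that $X_0$ has a Lipschitz density with compact support in $\Omega$.

Since $\mathbb E\,T_c$ is linear in this density, a partition of unity lets us assume that the support lies in a small ball. On that ball we choose a $C^{1+\alpha}$ hitting time $t_0(X_0)$, and write $u=u(X_0)$ for the first coordinate of the hitting point. Then $u$ has an $\alpha$-Hölder density, and $|\partial_iu|\ge a$ on the ball for some coordinate $i$. Almost surely, $X(t)$ crosses $\Sigma$ at times $t_k$ and points $p_k=(u_k,v_k)$, with $u_k=f^ku\ne0$.

**Propagation of the error.** We first reduce the computed solution to a perturbed orbit of $P$.

**Lemma 1.**

(a) Let $p=(u,v)$ and $\tilde p=(\tilde u,v)$, with $|\tilde u-u|\le|u|/2$. Then $|\tau(\tilde u)-\tau(u)|$, $|P\tilde p-Pp|$, and $|\phi^s\tilde p-\phi^sp|$ for $0\le s\le\tau(u)$, are at most $A|\tilde u-u|/|u|$.

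(b) There are points $p_k'=(u_k',v_k')\in\Sigma$ and times $t_k'$, with $p_0'=p_0+O(\varepsilon)$ and $t_0'=t_0+O(\varepsilon)$, such that, uniformly in $k$,

$$p'_{k+1}=Pp'_k+O(\varepsilon),\qquad t'_{k+1}=t'_k+\tau(u'_k)+O(\varepsilon),$$

and $Y(t_k'+s)=\phi^sp_k'+O(\varepsilon)$ for $-a\le s\le\tau(u_k')+a$. The sequence ends if $u_k'=0$.

(c) There is $\delta_0>0$, depending only on (4), with the following property. If $p,\tilde p\in\Sigma$, $|s|\le\delta_0$ and $|\phi^tp-\phi^{t+s}\tilde p|\le2\delta_0$ for $0\le t<T$, then $T\le A\ln(4/|u-\tilde u|)$.

*Proof.* (a) By (P3) and (6), $\|D\phi^s(p)\|\le A/|u|$ for $0\le s\le\tau(u)+O(1)$. By transversality, the derivatives of $\tau$ and $P$ have the same bound. Integrate from $u$ to $\tilde u$.

(b) Treat each excursion separately, starting from the actual position of $Y$ near $\Sigma$. On arcs of bounded duration, Gronwall's inequality keeps $Y$ within $A\varepsilon$ of an exact orbit. In the box, choose the exact orbit that has the two stable coordinates of $Y$ at entry and the unstable coordinate of $Y$ at exit. If $Y$ never leaves, take the unstable coordinate to be zero. Each coordinate then differs from that of $Y$ by at most $A\varepsilon\sum_je^{-ajh}$, however long the passage lasts. Extend this orbit along the two bounded arcs, and let $p_k',t_k'$ be its crossing of $\Sigma$ at the start of the excursion. Consecutive exact orbits are both within $A\varepsilon$ of $Y$ near $\Sigma$, which gives the recursions.

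(c) For small $\delta_0$, whenever one orbit returns to $\Sigma$ the other does so within time $A\delta_0$. Since $\tau\ge a$, their returns are paired in order. Suppose that the first orbit completes $m$ returns before time $T$, and put $\Delta_k=\tilde u_k-u_k$.

For $k<m$, the numbers $u_k$ and $\tilde u_k$ have the same sign. Otherwise both are near $0$, and the orbits move to opposite faces of the box. Thus (6) gives

$$\min\{\tau(u_k),\tau(\tilde u_k)\}\le\frac{\ln(\Delta_{k+1}/\Delta_k)}{\Lambda(1-\eta)}+A,$$

as well as $m\le A\ln(4/|\Delta_0|)$ and $|\Delta_m|\ge a|\Delta_0|$. The last, incomplete excursion takes at most $A\ln(4/|\Delta_m|)$, because $\max(|u_m|,|\tilde u_m|)\ge|\Delta_m|/2$. Summing proves (c). ∎

Now put

$$\Delta_k=u_k'-u_k,\qquad d_k=\varepsilon\,(f^k)'(u).$$

When $Y$ is an exact orbit, we use its actual crossings. For $\varepsilon\le r\le1$, let $n=n(r)$ be the last index with $d_n\le r$, and let $G_r$ be the event

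$$\sum_{k\le n}(d_k/|u_k|)^\alpha\le r^{\alpha/2}.$$

For two exact orbits, define

$$D^\circ(s;u,d)=|\phi^s(u+d,0)-\phi^s(u,0)|,\qquad S_\delta(u,d)=\inf\{s\ge0:D^\circ(s;u,d)>\delta\}.$$

**Lemma 2.** For small $r$, the following hold on $G_r$.

(a) For $k\le n$, $|\Delta_k|\le Ad_k$ and $|\Delta_n/d_n-\Delta_k/d_k|\le A(\theta^k+r^{\alpha/2})$. If $Y$ is an exact orbit, then $|\Delta_n|/d_n\ge|\Delta_0|/(2\varepsilon)$.

(b) $|t_n'-t_n|\le A\sqrt r$, and $D(t)\le A\sqrt r$ for $t\le t_n$.

(c) $|D(t_n+s)-D^\circ(s;u_n,\Delta_n)|\le Ar^a+A\varepsilon e^{As}$ for $s\ge0$.

*Proof.* While $|\Delta_k|\le|u_k|/2$, Lemma 1(b) and (6) give

$$\frac{\Delta_{k+1}}{d_{k+1}}=\frac{\Delta_k}{d_k}\Big(1+O\big(|\Delta_k/u_k|^\alpha\big)\Big)+O(\theta^k). \qquad (7)$$

The additive terms have a bounded sum, and they vanish for an exact orbit. As long as $|\Delta_k|\le Ad_k$, the factors have product $1+O(r^{\alpha/2})$. Induction gives (a).

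On $G_r$ we have $\sum_{k\le n}d_k/|u_k|\le\sqrt r$, and always $\varepsilon\le Ad_k$. Hence Lemma 1 gives $|t_k'-t_k|\le A\sqrt r$. Put $p_k^*=(u_k,v_k')$. The points $Pp_k^*$ and $p_{k+1}^*$ lie on one leaf, at distance at most $Ad_k/|u_k|$. Summing these discrepancies with (P1) gives $|p_k^*-p_k|\le A\sqrt r$. On each excursion, we now compare $Y$ successively with the orbits of $p_k'$, $p_k^*$ and $p_k$. This proves (b).

Finally, $Y(t_n+s)=\phi^{s+t_n-t_n'}p_n'+O(\varepsilon e^{As})$. Dropping the time shift costs $A\sqrt r$, since the speed is bounded. Moving $p_n$ and $p_n'$ along their leaves to $v=0$ costs $Ae^{-as}$. Also, both distances in (c) are at most $A\sqrt r\,e^{As}$. Use this last bound for $s\le a\ln(1/r)$, and the preceding comparison for larger $s$. ∎

**The effective error.** An error committed at time $t$ acts, to first order, as a displacement of $u$ through the row vector

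$$\ell(t)=Du(X_0)\,[D\phi^t(X_0)]^{-1}.$$

Extend the coordinate $u$ near $\Sigma$ so that it is constant along flow lines. Its composition with $\phi^{t_k}$ equals $f^k\circ u$ near $X_0$. Linearizing (5) therefore gives, for fixed $X_0$ and $k$,

$$\Delta_k/d_k=\sum_{jh\le t_k}\ell(jh)\,e_j/\varepsilon+O(\theta^k)+o(1).$$

By (7), the left side is at most $A$ in modulus for small $\varepsilon$, whatever errors are chosen in (5). Hence $\sum_j|\ell(jh)|\le A$, and the variable

$$\xi_\varepsilon=\sum_{j\ge0}\ell(jh)\,e_j/\varepsilon$$

is bounded. Letting $\varepsilon\to0$ and then $k\to\infty$ in Lemma 2(a), we obtain

$$|\Delta_n/d_n-\xi_\varepsilon|\le Ar^{\alpha/2}+o_P(1)\quad\text{on }G_r, \qquad (8)$$

where $o_P(1)$ tends to zero in probability.

Put $w(s)=s$ under (R1), and $w(s)=B^{\lfloor\log_B|s|\rfloor+1}$ under (R2). With independent uniform $c_{j,i}$ as in (R1), define

$$\xi=\sum_{j\ge0}\sum_{i=1}^3\ell_i(jh)\,w\big(X_i(jh)\big)\,c_{j,i}. \qquad (9)$$

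This variable is bounded and symmetric. Conditioning on everything except the $c_{0,i}$ for which $|\partial_iu|\ge a$ gives

$$\mathbb P(|\xi|\le r)\le A\int_{-A}^{A}\min(1,r/|s|)\,ds\le A\sqrt r. \qquad (10)$$

In particular, $\mathbb E\,|\ln|\xi||<\infty$.

**The reference time.** For $0<d\le1$, let $\Theta(u,d)=\sum_{k<m}\tau(f^ku)$, where $m$ is the last index with $d\,(f^m)'(u)\le1$. By (6),

$$0\le\Theta(u,d)\le A\ln(4/d),\qquad t_0+\Theta(u,\varepsilon)=t_n+\Theta(u_n,d_n). \qquad (11)$$

Put $\psi=\tau-\lambda^{-1}\ln f'$, so that $\int\psi\,d\mu=0$. The next lemma is proved in Appendix A.

**Lemma 3.** Let the density of $u$ be $\alpha$-Hölder or equal to $\varrho$.

(a) $\mathbb P(G_r^c)\le Ar^{\alpha/2}$.

(b) For fixed $r$, the pair $(u_n,d_n)$ converges in law as $\varepsilon\to0$ to an absolutely continuous law $\pi_r$. The same limit holds for every probability density of $u$ on $[-1,1]$.

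(c) $\mathbb E\,\Theta(u,\varepsilon)=L/\lambda+C_*+\sum_{k\ge0}\mathbb E\,\psi(u_k)+o(1)$. The series converges geometrically, and $C_*$ does not depend on the density.

**The remainder.** It remains to study

$$W_\delta=T_c(\delta)-t_0-\Theta(u,\varepsilon).$$

We compare the computation with *reference families*. In these, $u$ has law $\mu$, $t_0=0$, $X_0=(u,0)$ and $Y(t)=\phi^t(u+\varepsilon\zeta,0)$. The variable $\zeta$ is bounded, symmetric and independent of $u$, and $\mathbb P(|\zeta|\le r)\le A\sqrt r$. Here $\varepsilon$ may tend to zero continuously. We need two properties of a family.

**(F1)** For each $\delta<\delta_0$ there is a random point $\tilde X$, within $A\varepsilon$ of $X_0$, whose exact orbit stays within $2\delta$ of $X(t)$ for $t<T_c$, and which satisfies $\mathbb P(|u(\tilde X)-u|\le r\varepsilon)\le A\sqrt r$ for all $r>0$.

**(F2)** Conditionally on $u$, the variable $\xi_\varepsilon$ converges in law to a variable $\xi$.

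Reference families have both properties, with $\tilde X=Y(0)$ and $\xi=\zeta$. Under (R1), $\xi_\varepsilon$ converges almost surely to (9), which gives (F2). Under (R2), (F2) holds with the limit (9) by Appendix B.

To check (F1) for (R1)–(R3), consider the starting points in the closed ball of radius $A\varepsilon$ about $Y_0$. Let $\tilde X$ be one whose exact orbit stays within $\delta$ of $Y$ for the longest time. This time is upper semicontinuous in the starting point, so a measurable maximizer exists. The ball contains $X_0$, which gives the closeness of the two orbits.

After conditioning on any later random numbers, $\tilde X$ is a function of $Y_0$. Fix $Y_0$ and the two coordinates of $X_0$ other than the $i$-th. The remaining coordinate $s$ ranges over an interval of length comparable to $\varepsilon|s|$. The inequality $|u(\tilde X)-u|\le r\varepsilon$ holds on a part of length at most $Ar\varepsilon$. As the density of $X_0$ is bounded, its probability is bounded as in (10).

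**Lemma 4.** If (F1) holds and $\delta<\delta_0$, then $\mathbb P(|W_\delta|>t)\le Ae^{-at}$, uniformly for small $\varepsilon$.

*Proof.* Let $r$ be small, and suppose that $|u(\tilde X)-u|>r\varepsilon$. If $r<\varepsilon$, then Lemma 1(c) and (11) give $|W_\delta|\le A\ln(1/r)$.

If $r\ge\varepsilon$, suppose also that $G_r$ holds. Then $|u_n|\ge d_n$, so $r<d_{n+1}\le Ad_n^\eta$. Thus $d_n\ge ar^{1/\eta}$. Lemma 2(b) gives $T_c\ge t_n$. Applied to the orbit of $\tilde X$, Lemma 2 shows that its $n$-th crossing differs from that of $X$ by at least $rd_n/2$ in $u$, and by at most $A\sqrt r$ in time. By Lemma 1(c), $T_c\le t_n+A\ln(1/r)$. By (11), $t_0+\Theta(u,\varepsilon)$ also lies in $[t_n,t_n+A\ln(1/r)]$.

Hence $|W_\delta|\le A\ln(1/r)$ outside an event of probability at most $Ar^{\alpha/2}$. ∎

**Lemma 5.** Let two families satisfy (F1) and (F2) with the same law of $\xi$, and let $W,\tilde W$ be their remainders. Then, for $0<\delta<\delta'<\delta_0$,

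$$\limsup_{\varepsilon\to0}\mathbb E\,W_\delta\le\liminf_{\varepsilon\to0}\mathbb E\,\tilde W_{\delta'}.$$

*Proof.* Take two levels $r'<r$, with $n'=n(r')$ and $n=n(r)$. At time $t_{n'}$, start two exact orbits from $(u_{n'},0)$ and $(u_{n'}+\xi_\varepsilon d_{n'},0)$. Let $\hat\Delta_k$ be their offsets on $\Sigma$, and let $\hat D(t)$ be their distance, taken to be zero before $t_{n'}$.

On $G_r$, Lemma 2 applies to this pair with $d_{n'}$ in place of $\varepsilon$. The difference $\Delta_k-\hat\Delta_k$ obeys a recursion of the form (7), with factors $1+O((d_k/|u_k|)^\alpha)$. Using (8) at level $r'$, we find on $G_r\cap G_{r'}$ that

$$|\Delta_n-\hat\Delta_n|\le Ad_n\big(|\Delta_{n'}/d_{n'}-\xi_\varepsilon|+\theta^{n'}\big)\le A(r')^{\alpha/2}+o_P(1).$$

Lemma 2(b,c) for both pairs and Gronwall's inequality now give, for all $t\ge0$,

$$|D(t)-\hat D(t)|\le Ar^a+Ae^{A\max(t-t_n,0)}\big((r')^{\alpha/2}+o_P(1)\big).$$

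Fix $\kappa>0$ and $N>0$. For $t\le t_0+\Theta(u,\varepsilon)+N$ we have $t-t_n\le A\ln(1/r)+N$, as in Lemma 4. Choose $r$ small, then $r'$, and then $\varepsilon$. With probability as close to one as we wish, $|D-\hat D|\le\kappa$ on this whole time interval.

Put $\Psi_\delta(y,d,\xi)=S_\delta(y,\xi d)-\Theta(y,d)$ and $Z_\varepsilon=(u_{n'},d_{n'},\xi_\varepsilon)$. Since $W_\delta$ is tight by Lemma 4, we obtain

$$\lim_{r'\to0}\liminf_{\varepsilon\to0}\mathbb P\big(\Psi_{\delta-\kappa}(Z_\varepsilon)\le W_\delta\le\Psi_{\delta+\kappa}(Z_\varepsilon)\big)=1. \qquad (12)$$

For bounded continuous $F_1,F_2$, property (F2) and Lemma 3(b) give

$$\mathbb E\big[F_1(\xi_\varepsilon)F_2(u_{n'},d_{n'})\big]=\mathbb E\big[\mathbb E(F_1(\xi)\mid u)\,F_2(u_{n'},d_{n'})\big]+o(1)\to\mathbb E F_1(\xi)\int F_2\,d\pi_{r'}.$$

So, for fixed $r'$, the variable $Z_\varepsilon$ has the same limit $Z$ in law for both families.

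The function $\Theta$ is continuous almost everywhere, and $S_\delta$ is upper semicontinuous. By continuity of the flow, the lower limit of $S_{\delta_2}$ at any point is at least the value of $S_{\delta_1}$ there, whenever $\delta_1<\delta_2$. Take $\kappa$ small, with $\delta+\kappa<\delta'-\kappa$. For bounded, continuous, nondecreasing $F$, the portmanteau theorem and (12) give

$$\limsup_\varepsilon\mathbb E F(W_\delta)\le\mathbb E F(\Psi_{\delta+\kappa}(Z))+o(1)\le\liminf_\varepsilon\mathbb E F(\tilde W_{\delta'})+o(1)$$

as $r'\to0$. Take for $F$ the truncations of the identity, and remove the truncation by Lemma 4. ∎

**The relation.** Define

$$m_\delta(d)=\frac12\int\big[S_\delta(u,d)+S_\delta(u,-d)\big]\,d\mu(u)-\frac1\lambda\ln\frac1d.$$

This quantity involves only exact solutions of (4).

**Theorem.** *Let $X_0$ have a Lipschitz density with compact support in $\Omega$, and let $h>0$ and $0<\delta<\delta_0$.*

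*(i) Under (R1), (R2) or (R3), $\mathbb E\,T_c=(\ln B/\lambda)K+O(1)$.*

*(ii) Let $\delta$ lie outside a countable set that depends only on (4). Then $\Gamma(\delta)=\lim_{d\downarrow0}m_\delta(d)$ exists and is finite. Under (R1) or (R2),*

$$\mathbb E\,T_c=\frac{\ln B}{\lambda}K+C+o(1), \qquad (13)$$

$$C=\Gamma(\delta)+\mathbb E\,t_0+\sum_{k\ge0}\mathbb E\,\psi(u_k)-\frac1\lambda\,\mathbb E\ln|\xi|, \qquad (14)$$

*with $\xi$ given by (9). If the density was split by a partition of unity, $C$ is the corresponding weighted average.*

*Proof.* Part (i) follows from Lemmas 3(c) and 4.

For the reference family with $\zeta=\pm1$, the same two lemmas show that $m_\delta(d)$ is bounded for small $d$. Let $\Gamma^-(\delta)\le\Gamma^+(\delta)$ be its lower and upper limits as $d\downarrow0$. Both are nondecreasing in $\delta$. Comparing this family with itself in Lemma 5 gives $\Gamma^+(\delta)\le\Gamma^-(\delta')$ for $\delta<\delta'$. Outside the countable set of jumps of $\Gamma^-$, the two functions therefore agree and are continuous.

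Now take the reference family in which $\zeta$ has the law of (9). Its mean separation time at tolerance $\delta'$ is exactly

$$L/\lambda-\lambda^{-1}\mathbb E\ln|\xi|+\mathbb E\,m_{\delta'}(\varepsilon|\xi|).$$

By Fatou's lemma, the limit points of the last term lie in $[\Gamma^-(\delta'),\Gamma^+(\delta')]$. By Lemma 3(c), the mean of $t_0+\Theta$ for the computation exceeds that for the reference family by $\mathbb E\,t_0+\sum_k\mathbb E\,\psi(u_k)+o(1)$. Apply Lemma 5 in both directions, once with $\delta'>\delta$ and once with $\delta'<\delta$. Letting $\delta'\to\delta$ gives (13) and (14). ∎

The step size enters (14) only through $\xi$, so its effect can be evaluated. Put

$$V=\frac1{12}\int_0^\infty\sum_i\ell_i(t)^2\,w(X_i(t))^2\,dt.$$

Given $X_0$, the variance $V_h$ of $\sqrt h\,\xi$ is a Riemann sum for $V$. The bounds $|\ell(t)|\le A|\ell(\lfloor t\rfloor)|$ and $\sum_j|\ell(j)|\le A$ show that $V_h\to V$ and $V_h\le A$, uniformly for $h\le1$. The terms with $jh\le a|X_i(0)|$ give $V_h\ge a|X_i(0)|^3$. Hence $\mathbb E\ln V_h\to\mathbb E\ln V$.

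By Lindeberg's theorem, $\xi\sqrt{h/V_h}$ tends to a standard normal variable. Given $X_0$, it has variance one and a log-concave density, which is therefore uniformly bounded. So the mean logarithm of its modulus tends to $-(\gamma+\ln2)/2$, where $\gamma$ is Euler's constant. As $h\to0$, we conclude that

$$C=\frac{\ln h+\gamma+\ln2-\mathbb E\ln V}{2\lambda}+\Gamma(\delta)+\mathbb E\,t_0+\sum_k\mathbb E\,\psi(u_k)+o(1). \qquad (15)$$

## 3. Conclusion and discussion

For the Lorenz system, the linear relation of [3] holds in the mean with an error that tends to zero. In particular, the mean gain from one more digit converges to $\ln B/\lambda$. Table 1 compares the two expressions for the constant.

**Table 1.** Terms of the constant $C$.

| Source of the term | Formula (2) | Formulas (14) and (15) |
|---|---|---|
| Tolerance | $\lambda^{-1}\ln\delta$ | $\Gamma(\delta)$, which includes the nonlinear stage |
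| Small step size | $(2\lambda)^{-1}\ln h$ | $(2\lambda)^{-1}\ln h$ |
| Size of the round-off | logarithm of a root mean square | mean of $\ln\lvert\xi\rvert$ |
| Initial transient | absent | $\mathbb E\,t_0+\sum_k\mathbb E\,\psi(u_k)$ |

Non-uniform rounding errors were suggested in [3] as one reason for the disagreement with (1). Under (R2), the constant is exactly the one produced by independent uniform errors. Their width, however, must be the floating-point spacing $\varepsilon w(s)$, rather than $\varepsilon|s|$.

The result has the following limits.

1. It concerns the mean over initial values, and no rate is given for the $o(1)$ term.
2. The tolerance must be below $\delta_0$ and outside a countable set. We have not evaluated $\delta_0$ or $\Gamma$, so we make no claim about the value $-4.26$ in (1).
3. Formula (14) assumes one rounding per step, as in [3]. For general implementations only part (i) is proved.
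4. The proof uses (P1)–(P3), and it does not cover the other systems tested in [3].

## Appendix

**A. Proof of Lemma 3.** Fix $q>1/\alpha$. Let $\mathcal V$ be the Banach algebra of right-continuous functions on $[-1,1)$ with finite $q$-variation, normed by $\|g\|=\sup|g|+\mathrm{var}_q\,g$. Set $f(0)=-1$ and

$$\mathcal L_zg(y)=\sum_{f(u)=y}f'(u)^{-1-z}g(u),$$

with weight zero at $u=0$. By (6), the weight is $\alpha$-Hölder on each branch, and $\mathcal L_z$ is an analytic family of operators on $\mathcal V$ for $\operatorname{Re}z>-1/2$. Keller's theorem [13], in the form given for Lorenz maps in [14, Section 4], implies

$$\Big\|\mathcal L_0^kg-\varrho\int g\Big\|_\infty\le Ae^{-ak}\|g\|. \qquad (16)$$

*Step 1: for real $t$, the essential spectral radius of $\mathcal L_{it}$ is less than one.* The weight of $\mathcal L_{it}^k$ is uniformly continuous and of finite $(1/\alpha)$-variation on each branch of $f^k$. Since $q>1/\alpha$, it is approximated in $\mathcal V$ by replacing it with one of its values $\beta_Q$ on each cell $Q$ of a fine partition refining the branches. The resulting operator $\mathcal M$ is as close to $\mathcal L_{it}^k$ in norm as we wish.

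Let $\Pi g$ equal, on each cell, the value of $g$ at its left endpoint. Let $g_Q=(g-\Pi g)\circ(f^k|_Q)^{-1}$, extended by zero. Then

$$\mathcal M(g-\Pi g)=\sum_Q\beta_Qg_Q,\qquad \sum_Q\|g_Q\|^q\le A\|g\|^q.$$

We have $|\beta_Q|\le A\theta^k$ and, by (16), $\sum_{Q:\,y\in f^kQ}|\beta_Q|\le\mathcal L_0^k1(y)+1\le A$. Hölder's inequality gives

$$\Big|\sum_Q\beta_Q\big(g_Q(y)-g_Q(y')\big)\Big|^q\le A\theta^k\sum_Q|g_Q(y)-g_Q(y')|^q,$$

and similarly for single values. Thus $\|\mathcal M(1-\Pi)\|\le A\theta^{k/q}$, with $A$ independent of $k$. Since $\Pi$ has finite rank, the essential spectral radius is at most $\theta^{1/q}$.

*Step 2: $1-\mathcal L_{it}$ is invertible for $t\ne0$.* By Step 1 and (16), $1$ is a simple isolated eigenvalue of $\mathcal L_0$, with eigenfunction $\varrho\in\mathcal V$. The density $\varrho$ is positive on some open interval, and positivity passes from $u\neq0$ to $f(u)$. By (P2), it is positive on $(0,1)$, and hence on $(-1,1)$.

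Suppose that $\mathcal L_{it}g=g\ne0$. Then $|g|\le\mathcal L_0|g|$, and the integrals agree, so $|g|$ is a multiple of $\varrho$. The function $\omega=g/|g|$ is right-continuous on $(-1,1)$. Equality in the triangle inequality gives $\omega(fu)=f'(u)^{-it}\omega(u)$. For small $u>0$, therefore,

$$(f^2)'(u)^{-it}=\omega(f^2u)/\omega(u).$$

As $u\downarrow0$, the right side converges, because $f^2u\downarrow f(-1)\in(-1,0)$. But $(f^2)'(u)$ tends continuously to infinity. This forces $t=0$.

*Step 3: renewal estimates.* The eigenvalue of $\mathcal L_z$ near $1$ is $1-\chi z+O(z^2)$. For a probability density $g\in\mathcal V$, the function

$$\mathcal R_g(z)=(1-\mathcal L_z)^{-1}g-\frac{\varrho}{\chi z}$$

is therefore analytic near the imaginary axis. Let $\nu_y$ be the measure with mass $g(u)/(f^k)'(u)$ at the point $\ln(f^k)'(u)$, for each $k\ge0$ and each $u$ with $f^ku=y$. For $F\ge0$,

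$$\mathbb E\sum_kF(u_k,d_k)=\iint F(y,\varepsilon e^s)\,\nu_y(ds)\,dy. \qquad (17)$$

The measure $\nu_y$ is supported in $[-A,\infty)$. Its Laplace transform is $\sum_k\mathcal L_z^kg(y)$, which converges uniformly in $y$ for $\operatorname{Re}z>0$. So $\nu_y^*=\nu_y-\chi^{-1}\varrho(y)1_{s\ge0}\,ds$ has Laplace transform $\mathcal R_g(z)(y)$.

Let $J\ge0$ have Fourier transform $\hat J\in C_c^\infty$. Apply Fourier inversion on a line $\operatorname{Re}z=\kappa>0$ and let $\kappa\downarrow0$. This gives

$$(J*\nu_y^*)(s)=\frac1{2\pi}\int e^{its}\hat J(t)\,\mathcal R_g(it)(y)\,dt=O\big((1+|s|)^{-2}\big), \qquad (18)$$

uniformly in $y$, after two integrations by parts. Choosing $J>0$ on $[-1,1]$ shows that

$$\nu_y([s,s+1])\le A\quad\text{for all }s,y. \qquad (19)$$

With (19), formula (18) extends to every $J$ with $\hat J\in C_c^\infty$. Such functions are dense in the Schwartz space. Hence $\nu_y(s+\cdot)$ converges vaguely to $\varrho(y)/\chi$ times Lebesgue measure as $s\to\infty$.

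Next take $\int J=1$, and let $\mathcal J(s)=\int_{-\infty}^sJ$. Integrating (18) gives $(\mathcal J*\nu_y^*)(s)\to\mathcal R_g(0)(y)$. The function $1_{[0,\infty)}-\mathcal J$ decays rapidly and has one jump, so its convolution with $\nu_y^*$ is bounded and tends to zero. Therefore

$$\nu_y((-\infty,s])-\max(s,0)\,\varrho(y)/\chi\to\mathcal R_g(0)(y), \qquad (20)$$

and the left side is bounded uniformly in $s$ and $y$.

*Step 4: the three assertions.* For $k\le n$ we have $d_k\le Ar$. By (17) and (19),

$$\mathbb E\sum_{k\le n}(d_k/|u_k|)^\alpha\le Ar^\alpha\int_{-1}^1|y|^{-\alpha}dy.$$

Markov's inequality gives (a).

Put $M(y)=\min_{j\ge1}(f^j)'(y)$, so that $a\le M\le f'$. Then $k=n(r)$ exactly when $r/M(u_k)<d_k\le r$. Apply (17) and vague convergence, with the dominating function $A(1+|\ln M(y)|)$ supplied by (19). This gives (b), where $\pi_r$ has density $\varrho(y)/(\chi d)$ on $\{r/M(y)<d\le r\}$. Approximation in $L^1$ extends the limit to every density.

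Similarly, $k<n(1)$ exactly when $d_kM(u_k)\le1$. By (17), (20) and dominated convergence,

$$\mathbb E\,\Theta=\int\tau(y)\,\nu_y\big((-\infty,L-\ln M(y)]\big)\,dy=\frac L\lambda-\frac1\chi\int\tau\ln M\,d\mu+\int\tau\,\mathcal R_g(0)\,dy+o(1).$$

Let $g_1\in\mathcal V$ be the solution of $(1-\mathcal L_0)g_1=g-\varrho$ with $\int g_1=0$. By (16), $g_1=\sum_k\mathcal L_0^k(g-\varrho)$. As $z\to0$,

$$\mathcal R_g(z)-\mathcal R_\varrho(z)=g_1+(1-\mathcal L_z)^{-1}(\mathcal L_z-\mathcal L_0)g_1\to g_1-\frac\varrho\chi\int g_1\ln f'.$$

The integral of this limit against $\tau$ is $\int\psi g_1=\sum_k\mathbb E\,\psi(u_k)$. This proves (c). ∎

**B. Property (F2) for rounding to nearest.** We condition on the hitting point $p_0$. Then $X_0=\phi^{-t}p_0$, where $t$ has a density. Since $\sum_j|\ell(jh)|<\infty$, it suffices to show the following for each $m$ and almost every $p_0$: the errors $e_{j,i}/(\varepsilon w(X_i(jh)))$, $j\le m$, become uniform and independent of each other and of $t$.

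*Step 1: a combination $E(X_0)=\sum_{j=0}^mk_j\cdot\phi^{jh}X_0$ with real vectors $k_j$ is a first integral only if all $k_j=0$.* A first integral is constant on the attractor, hence on its basin, and hence on $\mathbb R^3$ by analyticity.

Take $X_0=(s,s,-N)$ and expand in $s$. Then $x=sx_1+O(s^3)$, $y=sy_1+O(s^3)$ and $z=-Ne^{-bt}+s^2z_2+O(s^4)$, where

$$\dot x_1=\sigma(y_1-x_1),\qquad \dot y_1=(R+Ne^{-bt})x_1-y_1,\qquad \dot z_2=x_1y_1-bz_2,$$

with initial values $1,1,0$. If $E$ is constant, then for every $N$

$$\sum_j\big(k_{j,1}x_1(jh)+k_{j,2}y_1(jh)\big)=0,\qquad \sum_jk_{j,3}z_2(jh)=0. \qquad (21)$$

For $N>0$, the positive ratio $\beta=y_1/x_1$ satisfies $\dot\beta=R+Ne^{-bt}+(\sigma-1)\beta-\sigma\beta^2$. As $N\to\infty$, comparison gives $\beta=O(\sqrt N)$ and $\beta\sim\sqrt{N/\sigma}\,e^{-bt/2}$, locally uniformly in $t>0$. It follows that

$$\ln x_1(t)\sim\frac{2\sqrt{\sigma N}}{b}\big(1-e^{-bt/2}\big),\qquad \ln z_2(t)\sim2\ln x_1(t).$$

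Thus, in each of the lists

$$1,\ x_1(h),\ y_1(h),\ x_1(2h),\ y_1(2h),\ \dots\qquad\text{and}\qquad z_2(h),\ z_2(2h),\ \dots,$$

every term is negligible compared with the next. By (21), $k_j=0$ for $j\ge1$. Then $E=k_0\cdot X_0$, so $k_0=0$ as well.

*Step 2: equidistribution.* For almost every $p_0$, almost every $t$ lies in an open interval on which all the numbers $w_{j,i}=w(X_i(jh))$, $j\le m$, are constant. On such an interval, consider the phases

$$\vartheta_{j,i}=X_i(jh)/(\varepsilon w_{j,i})\pmod1.$$

A nontrivial integer combination of them equals $E(\phi^{-t}p_0)/\varepsilon$, for one of countably many nonzero combinations $E$. By Step 1 and analyticity, for almost every $p_0$ the $t$-derivative of each such function has only isolated zeros. Between the zeros, change variables and apply the Riemann–Lebesgue lemma. Weyl's criterion shows that the phases become uniform and independent of each other and of $t$.

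The value rounded at step $j\ge1$ is

$$X(jh)+D\phi^h\big(X((j-1)h)\big)\big[Y_{j-1}-X((j-1)h)\big]+o(\varepsilon).$$

In units of the grid spacing and modulo one, this is $\vartheta_j$ plus a shift determined, up to $o(1)$, by $t$ and the earlier normalized errors. A shifted uniform point of the torus is still uniform, and ties have probability zero in the limit. Induction on $j$ and the continuous mapping theorem give the claim. ∎
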